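\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\s}{\sigma}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
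\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}
\title[Stable simple normal crossings: a short proof]{A short proof of
desingularization preserving stable simple normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierstone and Vera Pacheco proved that a variety with a divisor, in
characteristic zero, can be made \emph{stable simple normal crossings
(stable-snc)} by smooth blowings-up, each of which preserves the points that
are already stable-snc. We deduce their theorem from the statements of two
classical desingularization theorems, with no use of the desingularization
invariant. The main point is that the stable-snc condition spreads along a
smooth intersection of smooth components. The resulting algorithm is functorial
without an ordering of the components of the variety.
\end{abstract}

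\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns desingularization that leaves certain mild singularities
in place. Bierstone and Vera Pacheco \cite{BV} showed that all singularities of
a pair $(X,D)$ other than stable simple normal crossings can be removed without
ever modifying a point of the latter kind (Theorems \ref{thm:pairs} and
\ref{thm:triples} below). We give a short proof. Resolution of singularities
enters only through the standard Theorems \ref{thm:strong} and
\ref{thm:marked}, and no earlier result on preserving normal crossings is
assumed. For the origin of the problem, see \cite{Sz}, \cite{Kolog},
\cite{BMmin} and \cite{BVsemi}.

Schemes are separated and of finite type over a field of characteristic zero.
A \emph{variety} is a reduced scheme, which need not be equidimensional. Unless
otherwise stated, points are closed, components are irreducible components, and
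intersections are scheme-theoretic. \emph{Coordinates} at a smooth point are a
regular system of parameters. A \emph{$\IQ$-Weil divisor} on a variety $X$ is a
finite rational combination of irreducible subvarieties, each having
codimension one in every component of $X$ that contains it.

\begin{definition}\label{def:pair}
Let $D$ be a $\IQ$-Weil divisor on a variety $X$. The pair $(X,D)$ is
\emph{stable-snc} at $a$ if a neighbourhood of $a$ embeds in a smooth variety
$Z$ whose coordinates at $a$ include disjoint blocks $\bx_1,\ldots,\bx_m$ and
further elements $y_1,\ldots,y_q$, such that, near $a$,
\begin{enumerate}
\item the components of $X$ are $X^{(i)}=(\bx_i=0)$, $i=1,\ldots,m$;
\item $D=\sum_k\alpha_k(y_k=0)|_X$, with $\alpha_k\in\IQ\setminus\{0\}$.
\end{enumerate}
If $D=0$, we say that $X$ is stable-snc at $a$.
\end{definition}

Consider a sequence of blowings-up with smooth centres $C_j\subset X_j$,
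\begin{equation}\label{eq:seq}
X=X_0\stackrel{\s_1}{\longleftarrow}X_1\longleftarrow\cdots
\stackrel{\s_t}{\longleftarrow}X_t .
\end{equation}
Put $\tD_0=D$, and let $\tD_{j+1}$ be the sum of $\s_{j+1}^{-1}(C_j)$ and the
birational transform of $\tD_j$. (A component that lies in the centre has empty
birational transform.)

\begin{theorem}[{\cite[Thm.\,1.8]{BV}}]\label{thm:pairs}
For every variety $X$ with a $\IQ$-Weil divisor $D$, there is a sequence
\eqref{eq:seq} such that
\begin{enumerate}
\item $(X_t,\tD_t)$ is stable-snc everywhere;
\item no centre $C_j$ contains a stable-snc point of $(X_j,\tD_j)$.
\end{enumerate}
\end{theorem}

The functorial version of the theorem keeps track of the individual exceptional
divisors. We express it in the language of boundaries, as in \cite{Tem}.

\begin{definition}\label{def:boundary}
A \emph{boundary} on a scheme $S$ is a finite ordered list $E$ of locally
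principal closed subschemes, called its \emph{members}. Empty members are
disregarded. We call $E$ \emph{Cartier} if its members are Cartier divisors. We
call $(S,E)$, or $E$, \emph{regular} at $a$ if $S$ is smooth at $a$ and
equations of the members through $a$ form part of a coordinate system.

A smooth centre $C\subset S$ is \emph{admissible} if, on each component of $C$,
the members not containing that component restrict to a regular boundary. Let
$F$ be the exceptional divisor of the blowing-up of $C$. The \emph{transform}
of $E$ is obtained by pulling back each member $H$, subtracting from it the
part of $F$ over the components of $C$ that lie in $H$, and appending $F$ to
the list.
\end{definition}

Locally, any boundary is the restriction of a regular boundary on a smooth
ambient variety: use the graph of the equations of its members. A centre is
then admissible exactly when it has simple normal crossings with the ambient
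boundary. In that case the ambient boundary stays regular, and its members
change by strict transform. So Cartier boundaries, admissible centres and
transforms are the ordered snc divisors, admissible centres and transforms of
\cite[Sect.\,1]{BV}; coefficients on $E$ play no role. Note that admissibility
depends only on $E|_C$.

\begin{definition}\label{def:triple}
A \emph{triple} $(X,D,E)$ consists of a variety, a $\IQ$-Weil divisor and a
Cartier boundary. It is \emph{stable-snc} at $a$ if the coordinates in
Definition \ref{def:pair} can be chosen to include further elements
$u_1,\ldots,u_s$, such that the members of $E$ through $a$ are the
$(u_l=0)|_X$, one for each $l$. This is an open condition. Along an admissible
sequence \eqref{eq:seq}, we write $D_j$ for the birational transform of $D$,
and $E_j$ for the transform of $E$.
\end{definition}

A construction of blowing-up sequences is \emph{functorial} for a class of
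morphisms if it commutes with pull-back by them, after blowings-up with empty
centre are deleted.

\begin{theorem}[cf.\ {\cite[Thm.\,1.16]{BV}}]\label{thm:triples}
For every triple $(X,D,E)$, there is an admissible sequence \eqref{eq:seq} such
that
\begin{enumerate}
\item $(X_t,D_t,E_t)$ is stable-snc everywhere;
\item no centre $C_j$ contains a stable-snc point of $(X_j,D_j,E_j)$.
\end{enumerate}
The sequence is functorial for smooth morphisms that preserve the numbers of
components of $X$ and of $D$ at each point.
\end{theorem}

\begin{remarks}\label{rem:main}
(1) For $D\neq0$, the algorithm of \cite{BV} depends on an ordering of the
components of $X$; ours does not. The condition on the components of $D$ is
that of \cite[Rmks.\,1.9(3)]{BV}. It is necessary, as an irreducible nodal
curve on a smooth surface shows.
\smallskip

\noindent
(2) In \cite{BV}, Definition \ref{def:triple} is phrased as ``$(X,D+E)$ is
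stable-snc''. The members of $E$ are there treated as coordinates distinct from
one another and from those of $D$; see \cite[proof of Lemma 3.5, and Sect.\,8,
Step 2]{BV}. The next example shows that the functorial theorem requires this
reading. Theorem \ref{thm:pairs} involves no such convention: $\tD_j$ is simply
a Weil divisor.
\end{remarks}

\begin{example}
Over $\mathbb{C}$, let $X=(x^2-wy^2=z^3,\ w\neq0)$, with $D=0$ and
$E=\emptyset$. The automorphisms of $X$ are transitive on the curve $\Sing X$,
so this curve is the first centre of any functorial sequence. The blowing-up is
smooth, and its exceptional divisor is irreducible and singular, so the
sequence must continue. Over the \'etale cover $w=v^2$, however, the
exceptional divisor has two smooth transverse components. Regarded only as a
Weil divisor, it would allow no further modification.
\end{example}

As in \cite{BV}, we first make the components of $X$ smooth
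(Section \ref{sec:components}), and then treat their intersections $N$, the
deepest first. The proof in \cite{BV} recognizes stable-snc points by special
values of a desingularization invariant, by the Hilbert--Samuel function of
$\Supp D$ and by an obstruction ideal, and it follows each of these through the
blowings-up. We replace all three by an elementary criterion
(Section \ref{sec:char}). Once the non-stable-snc points of $N$ have been
pushed into the boundary, it is enough that $N$ be smooth and that $D$ and $E$
cut out a simple normal crossings divisor on $N$. This divisor is obtained from
the case $D=0$ of the theorem itself. The coefficients of $D$, and its
components in $\Sing X$, need no separate treatment.

Smoothness of $N$ is achieved in Section \ref{sec:intersection}, by a version
of the theorem of Bravo and Villamayor \cite{BrV} in which every centre avoids
the points already resolved. Its main step, Lemma \ref{lem:critical}, adapts an
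argument of Koll\'ar for divisors \cite[proof of Prop.\,6]{Kolog}. The removal
of exceptional factors, there and in Step 5 of Section \ref{sec:algorithm}, is
a simple form of the \emph{cleaning} of \cite{BMmin} and \cite{BDMV}. The
recent articles \cite{AT}, \cite{BBB} and \cite{Wl} preserve normal crossings
by means of weighted blowings-up and stacks, which the theorems above do not
permit.

\section{Simultaneous desingularization of the components}
\label{sec:components}

We will use the following two theorems. They are \cite[Thm.\,1.1 with
\S1.3]{BMfunct} and a special case of \cite[Thm.\,1.3]{BMfunct}. For smooth
morphisms of non-constant relative dimension, see \cite[Thms.\,1.3, 6.1 and
\S6.3]{BMT}.

\begin{theorem}[Strong desingularization]\label{thm:strong}
Every variety $X$, with the empty boundary, has an admissible sequence
\eqref{eq:seq} with nowhere dense centres, such that $(X_t,E_t)$ is regular and
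the Hilbert--Samuel function of each $X_j$ is locally constant on $C_j$. The
sequence is functorial for smooth morphisms.
\end{theorem}

\begin{theorem}[Order reduction]\label{thm:marked}
Let $(Z,E)$ be regular, and let $\cK_0\subset\cO_Z$ be an ideal that is nonzero
on every component. There is an admissible sequence of blowings-up of $Z$, with
centres $C_j$ and exceptional divisors $F_{j+1}$, such that the ideals
$\cK_{j+1}:=\cI_{F_{j+1}}^{-2}\cdot\s_{j+1}^*\cK_j$ satisfy the following:
$\cK_j$ has order $\geq2$ along $C_j$, and the last ideal has order $\leq1$
everywhere. The sequence is functorial for smooth morphisms.
\end{theorem}

Call a smooth centre $C\subset X$ \emph{uniform} if, for every component $V$ of
$X$, both $C\cap V$ and $C\cap\Sing V$ are, as sets, unions of components of
$C$.

\begin{lemma}\label{lem:uniform}
If the Hilbert--Samuel function of a variety $X$ is locally constant on a
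smooth closed subvariety $C$, then $C$ is uniform.
\end{lemma}

\begin{proof}
We can assume that $C$ is connected, of positive dimension. Let $a\in C\cap V$.
Given a proper closed subset of $C$, there is a smooth curve germ
$\Gamma\subset C$ at $a$ that does not lie in it. So it is enough to show, for
any smooth curve germ $\Gamma\subset C$ at $a$, that $\Gamma\subset V$, and
that $V$ is smooth at $a$ if it is smooth at the generic point of $\Gamma$.

Let $A=\cO_{X,a}$, let $\fp$ be the ideal of $\Gamma$, and write the maximal
ideal as $\fm=\fp+(\tau)$. By Bennett's criterion \cite{Be}, constancy of the
Hilbert--Samuel function on $\Gamma$ means that every $\fp^n/\fp^{n+1}$ is free
over the discrete valuation ring $A/\fp$. The ring $R=\cO_{V,a}$ is the
quotient of $A$ by an associated prime, so it embeds in $A$ as a module. Put
$R_n=R\cap\fp^n$. Each $R_n/R_{n+1}\subset\fp^n/\fp^{n+1}$ is free over
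$A/\fp$. Adding the ranks, we get
\begin{equation}\label{eq:length}
\length R/(R_n+\tau R)=\length\,(R/R_n)_{\fp}.
\end{equation}
By the Artin--Rees lemma, $\fp^nR\subset R_n\subset\fp^{n-c}R$ for some $c$ and
all $n\geq c$. So the left side of \eqref{eq:length} is positive for large $n$.
Hence $R_\fp\neq0$; i.e., $\Gamma\subset V$. The rings $R/\tau R$ and $R_\fp$
both have dimension $\dim R-1$, and the growth of the two sides of
\eqref{eq:length} shows that they have the same multiplicity. If $R_\fp$ is
regular, then $\mult R\leq\mult R/\tau R=1$. Since $R$ is unmixed, it is then
regular \cite[Thm.\,40.6]{Na}.
\end{proof}

\begin{lemma}\label{lem:boundary}
Every variety $X$ with a Cartier boundary $E$ has an admissible sequence
\eqref{eq:seq}, with uniform and nowhere dense centres, such that $(X_t,E_t)$
is regular. The sequence is functorial for smooth morphisms.
\end{lemma}

\begin{proof}
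In the total space of $\bigoplus_{H\in E}\cO_X(H)$, identify $X$ with the zero
section, and let $X^H$ be the graph of the canonical section of the summand
$\cO_X(H)$. Then $X\cap X^H=H$, and $X$ and the $X^H$ are unions of distinct
components of $X^+:=X\cup\bigcup_H X^H$. Apply Theorem \ref{thm:strong} to
$X^+$. By Lemma \ref{lem:uniform}, a component of a centre lies in each of the
strict transforms $X_j$, $X^H_j$ that it meets. We therefore get a sequence of
blowings-up of $X$ with uniform centres.

At every stage, $X_j\cap X_j^H$ is the transform of $H$. Indeed, suppose that,
near a point of their intersection, $X_j$ and $X^H_j$ are the subvarieties
$(v=0)$ and $(v=h)$ of $X_j\times\IA^1$, where $h$ is an equation of the
transform of $H$. A centre through this point lies in $(v=h=0)$. After blowing
up, the two subvarieties become $(v'=0)$ and $(v'=h/\xi)$ in
$X_{j+1}\times\IA^1$, where $\xi$ is a local equation of the exceptional
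divisor and $v'=v/\xi$.

So a component of a centre that meets the transform of $H$ lies in it. The
centres are admissible for the exceptional divisors, and hence for $E_j$.
Finally, $X_t^+$ is smooth, so the transforms of the $H$ are empty and
$(X_t,E_t)$ is regular.
\end{proof}

For the family of components of $X$, the next result is \cite[Thm.\,2.3]{BV},
which is proved there using presentations of Hilbert--Samuel functions.

\begin{proposition}\label{prop:components}
Let $X$ be a variety with a Cartier boundary $E$, and let $\{V_\alpha\}$ be a
finite family of unions of components of $X$. There is an admissible sequence
\eqref{eq:seq} such that $C_j\subset\Sigma_j$ and $\Sigma_t=\emptyset$, where
$\Sigma_j\subset X_j$ is the union of the singular loci of the strict
transforms of the $V_\alpha$. The sequence is functorial for smooth morphisms,
and does not change if a $V_\alpha$ is split into disjoint closed pieces.
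\end{proposition}

\begin{proof}
Write $\bar X_j,\bar C_j,\bar\Sigma_j$ for the objects given by Lemma
\ref{lem:boundary}. The set $\bar\Sigma_j$ is a union of singular loci of
components and of intersections of components. By uniformity, each component of
$\bar C_j$ lies in $\bar\Sigma_j$ or is disjoint from it. We omit the
components of the second kind.

More precisely, we construct $X_j$ together with an open neighbourhood $U_j$ of
$\Sigma_j$ that is identified, with its boundary, with an open subset of
$\bar X_j$. Begin with $U_0=X$. The set $C_j:=U_j\cap\bar C_j\cap\bar\Sigma_j$
is open in $\bar C_j$ and closed in $\Sigma_j$, so it is an admissible centre
in $X_j$. Blow it up, and let $U_{j+1}$ be the inverse image of the open set
$U_j\setminus(\bar C_j\setminus\bar\Sigma_j)$. Since $\bar\Sigma_t=\emptyset$,
we get $\Sigma_t=\emptyset$. The construction depends only on the sequence
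$\bar X_j$ and the sets $\bar\Sigma_j$, which gives the last assertion.
\end{proof}

\section{Characterization of stable-snc singularities}\label{sec:char}

In Definition \ref{def:pair} we can take $Z=X$ if $m=1$. With this convention,
\begin{equation}\label{eq:tangent}
T_aZ=T_aX=\textstyle\sum_iT_aX^{(i)} .
\end{equation}

\begin{lemma}\label{lem:spread}
Let $X$ be a variety with components $X^{(1)},\ldots,X^{(m)}$. Assume that
$N=\bigcap_iX^{(i)}$ is smooth and connected, and that each $X^{(i)}$ is smooth
along $N$. If $X$ is stable-snc at one point of $N$, then it is stable-snc at
every point of $N$, with the same embedding dimension.
\end{lemma}

\begin{proof}
We can assume $m\geq2$. On a dense open subset of $N$, the variety $X$ is
stable-snc, with blocks of constant sizes $c_1,\ldots,c_m$. Fix $a\in N$. Let
$I_i$ be the ideal of $X^{(i)}$ in $A=\cO_{X,a}$, and let $J=\sum I_i$. We will
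show that $I_i$ is generated by $c_i$ elements.

Let $L$ be the $A/J$-module $J/J^2$ modulo torsion, and let $L_i\subset L$ be
the image of $I_i$. Then $L=\sum L_i$. At the generic point of $N$, this sum is
direct and $L_i$ has rank $c_i$. Since $L$ is torsion-free, $L=\bigoplus L_i$.
The conormal module $J/(J^2+I_j)$ of $N$ in $X^{(j)}$ is free of rank
$\sum_{i\neq j}c_i$. It is a quotient of the torsion-free module
$\bigoplus_{i\neq j}L_i$ of the same rank, so the two are isomorphic. In
particular, every $L_i$ is free. Lift a basis of $L_i$ to a block
$\bx_i\subset I_i$, and put $\fa_i=(\bx_i)$. For each $j$, the blocks $\bx_i$,
$i\neq j$, together form part of a coordinate system on $X^{(j)}$.

For $i\neq j$, the ideal $\fa_i$ thus defines a smooth germ of codimension
$c_i$ in $X^{(j)}$. This germ contains $X^{(i)}\cap X^{(j)}$, which has
codimension $c_i$ in $X^{(j)}$ at a general point of $N$. Hence
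\begin{equation}\label{eq:pairwise}
\fa_i+I_j=I_i+I_j .
\end{equation}
Put $K_k=I_1\cap\cdots\cap I_k$. In a regular local ring, the intersection of
ideals generated by disjoint blocks of coordinates equals their product. So
\eqref{eq:pairwise} gives $K_k\subset\fa_1\cdots\fa_k+I_{k+1}$ for $k<m$. Since
$\fa_1\cdots\fa_k\subset K_k$, it follows that
\[
K_k=\fa_1\cdots\fa_k+K_{k+1}\subset\fa_1+K_{k+1}.
\]
But $K_m=0$, because $X$ is reduced. Therefore $I_1=K_1=\fa_1$, and likewise
$I_i=\fa_i$ for all $i$.

The maximal ideal of $A$ is now generated by the $\bx_i$ and $\dim N$ further
elements. Their total number is the embedding dimension of $X$ at a general
point of $N$. By semicontinuity, they form a minimal system of generators. They
therefore lift to coordinates on a minimal embedding variety $Z$ at $a$. In
$Z$, the inclusion $X^{(i)}\subset(\bx_i=0)$ is an equality near $a$, by
dimension.
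\end{proof}

\begin{proposition}[Characterization of stable-snc]\label{prop:char}
Let $(X,D,E)$ be a triple in which the components of $X$ are smooth. Let $N$ be
the intersection of the components through $a$. Then $(X,D,E)$ is stable-snc at
$a$ if and only if the following hold near $a$:
\begin{enumerate}
\item $(N,E|_N)$ is regular;
\item $(X,D)$ is stable-snc at every point of $N\setminus\Supp E$;
\item the reduced components $Y_1,\ldots,Y_q$ of $N\cap\Supp D$ are divisors on
$N$, and appending them to $E|_N$ gives a regular boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are clearly necessary. Assume that they hold. Shrink $X$ so that
they hold everywhere, $N$ is connected, and all $Y_k$ and all components of $X$
and $D$ pass through $a$. By (3), there is a point $b\in N\setminus\Supp E$
that lies on every $Y_k$. By (2) and Lemma \ref{lem:spread}, $X$ is stable-snc
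at $a$. Take $Z$ and blocks $\bx_i$ at $a$ as in Definition \ref{def:pair} and
\eqref{eq:tangent}.

Each component of $D$ is a Cartier divisor on some $X^{(i)}$. It cuts out on
$N$ a nonzero effective combination of the $Y_k$, so it contains $b$. We can
therefore read off the components of $D$, and these combinations, from the
normal form at $b$. This gives
\[
D=\sum_{k=1}^q\alpha_k\sum_iD_{ik},\qquad D_{ik}\subset X^{(i)},\qquad
D_{ik}\cap N=Y_k .
\]
In particular, $D_{ik}$ is smooth along $Y_k$, and
$T_aX^{(i)}=T_aD_{ik}+T_aN$.

The components of $G_k:=\bigcup_iD_{ik}$ have intersection $Y_k$, and $G_k$ is
stable-snc at $b$, with embedding dimension $\dim Z-1$. By Lemma
\ref{lem:spread} again, $G_k$ lies in a smooth hypersurface $(y_k=0)$ of $Z$
near $a$. The differential $dy_k(a)$ vanishes on every $T_aD_{ik}$. It cannot
vanish on $T_aN$ as well, by \eqref{eq:tangent}. So $y_k$ restricts to an
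equation of $Y_k$ on $N$, and to an equation of $D_{ik}$ on $X^{(i)}$. Lift
equations of the members of $E$ through $a$ to functions $u_l$ on $Z$. By (3),
the $y_k$ and $u_l$ restrict to part of a coordinate system on $N$. Together
with the $\bx_i$, they are part of a coordinate system on $Z$.
\end{proof}

\begin{remark}\label{rem:pullback}
The stable-snc locus pulls back to the stable-snc locus under the morphisms of
Theorem \ref{thm:triples}. To see this, work in a minimal embedding variety,
whose tangent space is $T_aX$. Definition \ref{def:triple} then amounts to the
following conditions at $a$. The components $X^{(i)}$ are smooth. The
components of $D$ can be listed, without repetition, as
$D_{ik}\subset X^{(i)}$, with coefficients depending only on $k$. The tangent
spaces of the varieties $\bigcup_iD_{ik}$ and of the members of $E$ are
hyperplanes in $T_aX$. These hyperplanes and the $T_aX^{(i)}$ are transverse;
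i.e., the codimension of their intersection is the sum of their codimensions.
A smooth morphism that is bijective on the components at a point preserves and
reflects these conditions.
\end{remark}

\section{Desingularization of an intersection}\label{sec:intersection}

Let $S$ be a scheme, possibly non-reduced, with a boundary $E$. A \emph{model}
of $(S,E)$ is a closed embedding of $S$ in a smooth variety $Z$ carrying a
regular boundary that restricts to $E$. We denote that boundary by $E$ too, and
the ideal of $S$ by $\cI$.

Let $\s$ be the blowing-up of $Z$ with an admissible centre $C\subset S$, and
let $F$ be its exceptional divisor. The \emph{residual transform} $S'$ of $S$
is the subscheme defined by $\cI_F^{-1}\cdot\s^*\cI$, equipped with the
restriction of the transform of $E$. It does not depend on the model. In fact,
the blowing-up of $Z$ is $\Proj\Sym\cI_C$, so that $S'=\Proj\Sym(\cI_C/\cI)$;
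and each member of the new boundary is locally the inverse image of $C$, or the
inverse image or residual transform of an old member. So $S'$ is defined even
if models exist only locally.

If $S$ is smooth, then $S'$ is the blowing-up of $S$. Residual transform
clearly commutes with intersection of subschemes containing $C$. Therefore
\emph{an intersection of smooth subvarieties containing $C$ changes by residual
transform when they change by strict transform}.

A point $a\in S$ is \emph{critical} for a model if
\[
\cI_a\subset\fm_{Z,a}^2+(u_1,\ldots,u_s),
\]
where the $u_l$ are equations of the members $H_1,\ldots,H_s$ through $a$. The
number
\[
e(a):=s+\dim T_a(S\cap H_1\cap\cdots\cap H_s)
\]
depends only on $(S,E)$. In any model, $e(a)\leq\dim_aZ$, with equality exactly
at the critical points. If $a$ is not critical, then some element of $\cI_a$
forms part of a coordinate system with the $u_l$, and its zero set is a smaller
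model near $a$. So there is always a local model of dimension $e(a)$, and $e$
is upper semicontinuous.

\begin{lemma}\label{lem:critical}
Let $Z$ be a model in which $S$ is nowhere dense. There is an admissible
sequence of blowings-up of $Z$, whose centres consist of critical points of the
successive residual transforms of $S$, after which no point is critical. It is
functorial for smooth morphisms to $Z$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$; in dimension zero, $S$ is empty. Transforms will
be denoted by the same symbols as the original objects.
\smallskip

\noindent\textbf{A.}
Apply Theorem \ref{thm:marked} with $\cK_0=\cI$. At every stage
$\cI=\cM\cdot\cK$, where $\cM$ is the ideal of an effective divisor supported
on $E$. So $\cI$ has order $\geq2$ along the centres, which are therefore
critical. At the end, $\cK$ has order $\leq1$.
\smallskip

\noindent\textbf{B.}
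Go through the list $E$, including the members appended along the way. For each
member, blow up the union of those of its components on which $\cI$ vanishes.
This centre is critical. The blowing-up does not change $Z$; it divides $\cI$
by the ideal of the centre, and moves the centre to the end of the list. So the
process stops, and then $S$ contains no component of any member. The whole
factor $\cM$ has been removed, so $\cI\supset\cK$, and $\cI$ has order $\leq1$.
\smallskip

\noindent\textbf{C.}
Call the present members of $E$ \emph{old}. For each old member $H$ in turn,
apply the inductive hypothesis to $S\cap H\subset H$, with the boundary induced
by all the other members, and blow up the same centres in $Z$. They are
admissible, and residual transform commutes with restriction to $H$. A point of
$H$ is critical for $S\cap H\subset H$ if and only if it is critical for
$S\subset Z$. So the centres are critical, and after its turn $H$ has no
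critical points. Later centres then miss $H$. Throughout, $S$ contains no
component of an old member, since the centres lie in $S$.

It remains to consider a point $a'$ of the final $S$ that lies on no old
member. Let $a$ be its image at the beginning of C. By B, the scheme $S$ lies
in a smooth hypersurface $P$ near $a$. Over a neighbourhood of $a$, every
residual transform of $S$, and so every centre, lies in the transform of $P$.
The centres are therefore admissible for the boundary formed by $P$ and the
exceptional divisors created in C, and this boundary stays regular. The
equation of $P$ at $a'$ belongs to $\cI$, so $a'$ is not critical.

Each of A, B and C is functorial for smooth morphisms.
\end{proof}

In the next statement, the function $\delta$ serves only to synchronize the
blowings-up on different connected components.

\begin{proposition}\label{prop:intersection}
Let $S$ be a scheme with a boundary $E$ and a locally constant integer-valued
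function $\delta$. Then $(S,E)$ can be made regular by a sequence of residual
transforms with admissible centres, none of which contains a regular point of
the current pair. The sequence is functorial for smooth morphisms, provided
that the relative dimension is added to the pull-back of $\delta$.
\end{proposition}

\begin{proof}
Let $n$ be the maximum of $e-\delta$ on the non-regular locus, and let $T$ be
the closed set of non-regular points where it is attained. Cover $T$ by
finitely many open sets $S_\lambda$, each meeting $T$ and having an irreducible
model $Z_\lambda$ of dimension $n+\delta$. Since $S_\lambda$ has a non-regular
point, it is nowhere dense in $Z_\lambda$. At a regular point, $e(a)=\dim_aS$.
So no regular point of $S_\lambda$, or of a residual transform of it, is
critical. The critical locus of $S_\lambda$ is thus $T\cap S_\lambda$.

Apply Lemma \ref{lem:critical} to $Z=\coprod Z_\lambda$. The centres lie over
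$T$. We claim that they agree over a neighbourhood of any
$a\in T\cap S_\lambda\cap S_\mu$. Choose coordinates $(u,x)$ on $Z_\lambda$ at
$a$, where $u$ consists of equations of the members of $E$ through $a$. Lift
their restrictions to $S$ to functions $(u',x')$ on $Z_\mu$, where $u'$ again
consists of equations of these members. Since $a$ is critical, $(u',x')$
generates the maximal ideal, and so is a coordinate system. We get two \'etale
maps to $\IA^{e(a)}$, defined near $a$, which agree on $S$. In their fibre
product, the inverse image of $S$ by either projection is \'etale over $S$ and
has the diagonal as a section. Hence, on a neighbourhood $Z_{\lambda\mu}$ of
the diagonal point over $a$, both inverse images equal the diagonal copy of
$S$, and the two boundaries coincide. The two resulting maps
$Z\sqcup Z_{\lambda\mu}\to Z$ are \'etale and surjective. By functoriality,
they pull back our sequence to the same sequence, term by term. This proves the
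claim. (The gluing device is that of \cite[Prop.\,3.37]{Ko}.)

The centres therefore define a sequence of residual transforms of $S$. The same
comparison, applied to the union of two covers, shows that it is independent of
the choices. After this sequence, $e-\delta<n$ at all non-regular points, where
$\delta$ has been pulled back. Since $e-\delta$ is bounded below, finitely many
repetitions make $(S,E)$ regular.

A smooth morphism $S^*\to S$ preserves $e-\delta$, and preserves and reflects
regularity. Locally, it is the restriction over $S_\lambda$ of a smooth
morphism to $Z_\lambda$ \cite[Prop.\,18.1.1]{EGA}. So functoriality follows
from that in Lemma \ref{lem:critical}.
\end{proof}

\section{Algorithm for the main theorems}\label{sec:algorithm}

\begin{proof}[Proof of Theorem \ref{thm:triples}]
We write $(X,D,E)$ for the current transform of the triple. A point is
\emph{good} if the triple is stable-snc there, and \emph{bad} otherwise. All
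centres will consist of bad points. Steps 4 and 5 below are empty when $D=0$.
So that case of the theorem, including functoriality, is proved first, and can
be used in Step 4.
\medskip

\noindent\textbf{Step 1.} \emph{Make the components of $X$ smooth.}
Apply Proposition \ref{prop:components} to the family of components. A singular
point of a component is bad.
\medskip

Let $\kappa(a)$ be the number of components of $X$ at $a$. We carry out Steps
2--5 for each $m$, from the maximum of $\kappa$ down to $1$. Assuming that all
points with $\kappa>m$ are good, we will make all points with $\kappa=m$ good.
The bad locus is closed in $X$ and disjoint from the closed set $(\kappa>m)$.
So we can delete the latter while constructing the centres; they will still be
closed in $X$.

The locus $N:=(\kappa=m)$ is then the disjoint union of the intersections of
$m$ components, and we give it this scheme structure. All centres will lie in
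$N$. A component of a centre therefore lies in every component of $X$ that it
meets. Consequently the components of $X$ stay smooth, $\kappa$ does not
increase, and $(N,E|_N)$ changes by residual transform. We now establish the
three conditions of Proposition \ref{prop:char}, in order.
\medskip

\noindent\textbf{Step 2.} \emph{Make $(N,E|_N)$ regular.}
Apply Proposition \ref{prop:intersection} with $\delta(a)=\dim_aX$, and blow up
the same centres in $X$. They are bad, because $(N,E|_N)$ is regular at good
points. Further admissible blowings-up with centres in $N$ preserve regularity.
\medskip

\noindent\textbf{Step 3.} \emph{Move the bad points of $N$ into $\Supp E$.}
Let $W$ be the reduced closure of the bad locus of $N\setminus\Supp E$. Blow up
the centres given by Lemma \ref{lem:boundary} for $(W,E|_W)$, and then the
final strict transform of $W$. Every strict transform of $W$ is bad, because it
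has a dense open subset along which the triple has not been modified. At the
end, all points of $N\setminus\Supp E$ are good. The remaining centres will lie
in $\Supp E$, so this stays true.
\medskip

\noindent\textbf{Step 4.} \emph{Resolve the trace of $D$ on $N$.}
For each component $D_\alpha$ of $D$, let $Y_\alpha$ be the reduced closure of
$(D_\alpha\cap N)\setminus\Supp E$, and put $Y=\bigcup Y_\alpha$. By Step 3,
these are divisors on $N$, possibly empty, and $E|_Y$ is Cartier. They change
by strict transform when we blow up a centre in $N\cap\Supp E$. At a good point
of $Y$, the $Y_\alpha$ are smooth and $(Y,0,E|_Y)$ is stable-snc.

Apply Proposition \ref{prop:components} to $(Y,E|_Y)$ and the family
$\{Y_\alpha\}$, and then apply the case $D=0$ of the theorem to $(Y,0,E|_Y)$.
Blow up the same centres in $X$. They are bad, by the preceding paragraph.

Now $(Y,0,E|_Y)$ is stable-snc. It follows that the components of $Y$ and the
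members of $E|_N$ form a regular boundary on $N$. This is clear at a point on
only one component of $Y$. At a point $a$ on several components, the ambient
variety $Z$ of Definition \ref{def:triple} satisfies $T_aZ=T_aY\subset T_aN$
and $\dim_aZ>\dim_aY$. So $T_aZ=T_aN$, and the tangent spaces of the components
and of the members at $a$ are independent hyperplanes in $T_aN$.
\medskip

\noindent\textbf{Step 5.} \emph{Remove boundary components from the trace of
$D$.}
Go through the list $E$, including the members appended along the way. For each
member $H$, blow up the union $C$ of the components of $H\cap N$ that lie in
$\Supp D$. This centre is admissible, and it is bad by Proposition
\ref{prop:char}(3). Since $C$ is a divisor on $N$, the blowing-up changes
neither $N$ nor $Y$. It changes $E|_N$ only by moving $C$ to the end of the
list.

Each $D_\alpha$ is a Cartier divisor on a smooth component of $X$, and contains
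no component of $N$, by Step 3. So $D_\alpha\cap N$ is an effective divisor on
$N$. Passing to the birational transform of $D_\alpha$ subtracts from this
divisor a positive multiple of each component of $C$ that lies in $D_\alpha$,
and changes nothing else. The process therefore stops, and then
$N\cap\Supp D=Y$ as sets.
\medskip

By Proposition \ref{prop:char}, every point of $N$ is now good. After the case
$m=1$, every point of $X$ is good.
\medskip

\noindent\textbf{Functoriality.}
For a smooth morphism, the hypothesis of the theorem says that the inverse
image of each component of $X$ or $D$ is a disjoint union of components. This
property passes to strict transforms. Hence $\kappa$ and $N$ commute with
pull-back. So does the bad locus, by Remark \ref{rem:pullback}, and so do $W$,
$Y$ and the centres in Step 5. The families used in Steps 1 and 4 commute with
pull-back up to splitting into disjoint closed pieces. When the case $D=0$ is
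applied in Step 4, the components of $Y$ are already smooth, so every smooth
morphism preserves their number at each point. Thus each step is functorial.
A value of $m$ that does not occur contributes only empty blowings-up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Apply Proposition \ref{prop:components} to the components of $X$, with the
empty boundary. Its centres contain no stable-snc point of
$(X_j,\tD_j)$, since they lie in singular loci of components. Replacing $(X,D)$
by the resulting pair, we can assume that the components of $X$ are smooth.

Now run the algorithm above on $(X,D,\emptyset)$. Step 1 is empty, so a
component of a centre always lies in the components of $X_j$ that it meets.
Hence $E_j$ restricts to a regular boundary on each component of $X_j$. In
particular, no member acquires a component in a later exceptional divisor.
Also, no component of $D_j$ lies in $\Supp E_j$. Therefore
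\[
\tD_j=D_j+\sum_{H\in E_j}H,\qquad \Supp\tD_j=\Supp D_j\cup\Supp E_j .
\]
It is enough to show that $(X_j,\tD_j)$ and $(X_j,D_j,E_j)$ have the same
stable-snc points. A stable-snc point of the triple is clearly one of the pair.

Conversely, suppose that the pair is stable-snc at $a$, with coordinates as in
Definition \ref{def:pair}. Let $H$ be a member through $a$. On each component
$X^{(i)}_j$, it cuts out a smooth divisor contained in $(y_1\cdots y_q=0)$, and
so equal to some $(y_k=0)$. Restriction to the intersection of the components
at $a$ shows that $k$ does not depend on $i$, and that a lift of an equation of
$H$ can replace the coordinate $y_k$. Different members give different indices
$k$, because $E_j$ is regular on $X^{(1)}_j$. Finally, $D_j$ is the sum of the
terms $\alpha_k(y_k=0)|_{X_j}$ over the remaining indices. So the triple is
stable-snc at $a$.
\end{proof}

\end{document}
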